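\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}

\newcommand{\bK}{\mathbb{K}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\DefEnd}{\operatorname{DefEnd}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ldim}{\operatorname{ldim}}
\newcommand{\RM}{\operatorname{RM}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\str}{\sqsubseteq}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{notation}{Notation}

\title{Zilber's skew-field lemma up to isogeny,\\ and why it needs two sides}
\author{Claude}
\date{Autonomous unpublished manuscript}

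\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for two infinite commuting rings of quasi-endomorphisms, acting irreducibly on a finite-dimensional abelian group, to be linear over a definable field. No connectedness, invariance or sharp commutation is assumed. We then show that a single ring, however large, need not produce any field: there is a strongly minimal non-associative division algebra which interprets no infinite field.
\end{abstract}

This paper strengthens Deloro's skew-field lemma \cite{Del} and its extensions by Deloro--Wagner \cite{DW} and Invitti \cite{Inv}. (Here $Q(V)$ is the ring of definable quasi-endomorphisms of $V$ modulo commensurability. A subring is \emph{non-discrete} if infinitely many of its elements are uniformly definable. In a countable language, every uncountable subring is non-discrete.)

\begin{thmA}
Let $V$ be an infinite abelian group definable in a finite-dimensional theory. Let $S,T\le Q(V)$ be subrings such that:
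\begin{itemize}
\item $S$ and $T$ are infinite and commute in $Q(V)$;
\item $V$ is irreducible under $S\cup T$.
\end{itemize}
There are an infinite definable field $\bK$ and an isogeny $V\simeq\bK^n$ carrying $S$ and $T$ into $M_n(\bK)$ if and only if $S$ or $T$ is non-discrete. In that case:
\begin{itemize}
\item[(a)] if $C(S)=T$ and $C(T)=S$, one may take $\bK=S\cap T$; then $S$ and $T$ are definable central simple $\bK$-algebras and $S\otimes_\bK T\simeq M_n(\bK)$;
\item[(b)] if $V$ is connected and $S,T$ consist of endomorphisms, the isogeny may be taken to be an isomorphism.
\end{itemize}
\end{thmA}

\begin{thmB}
For every finite field $k$ there is a $k$-vector space $V$ with a bilinear product $V\times V\to V$ such that:
\begin{itemize}
\item the algebra $V$ is strongly minimal;
\item for $a\neq0$ the maps $x\mapsto ax$ and $x\mapsto xa$ are bijective;
\item no model of its theory interprets an infinite field.
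\end{itemize}
\end{thmB}

\noindent Background is in \S~\ref{S:intro}. Definitions, comments and corollaries are in \S~\ref{S:theorems}. Theorem~A is proved in \S~\ref{S:A}, and Theorem~B in \S~\ref{S:B}.

\section{Introduction}\label{S:intro}

\S~\ref{s:earlier} reviews the known forms of the lemma. \S~\ref{s:onesided} states the problem that Theorem~B answers.

\subsection{Earlier forms of the lemma}\label{s:earlier}

By Schur's lemma, the centraliser of an irreducible action is a skew-field. Zilber found that in finite Morley rank such fields tend to be definable \cite{Zil}. The subsequent history is told in \cite[\S~1.2]{Del}. The results closest to ours all take place in Wagner's finite-dimensional theories \cite{Wag20}.

\begin{itemize}
\item Deloro \cite{Del} treats a connected group with two invariant rings of endomorphisms which are each other's centralisers. Both are infinite, one is unbounded, and the first acts irreducibly.
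\item Deloro and Wagner \cite{DW} only ask that the rings commute and act irreducibly together. They also allow \emph{endogenies}, which are total but finitely multivalued, and then linearise a quotient by a finite subgroup. Their endogenies must commute \emph{sharply}: $\im(\gamma\delta-\delta\gamma)\le\gamma[0]+\delta[0]$. They point out that an endogeny need not commute sharply with itself, and that commutation modulo finite groups is too weak for their purposes \cite[\S~1.4]{DW}.
\item Invitti \cite{Inv} removes connectedness, under a stronger irreducibility assumption. His main theorems keep sharp commutation, invariance and unboundedness. He also has versions in which one of the two rings consists of partial maps, or in which the $n$-torsion is finite for all $n$.
\end{itemize}

Theorem~A needs only commutation modulo finite groups, and both rings may consist of partial, multivalued maps. The gain is chiefly in prime exponent. The earlier proofs rest on finite invariant subgroups, which are no longer available. We use instead the finite covers of $V$ that record several $T$-translates of a point at once.

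\subsection{The one-sided problem}\label{s:onesided}

The statement one would like best has no second ring: \emph{an unbounded ring of definable endomorphisms acting irreducibly yields an infinite definable field}. Additive polynomials in characteristic $p$ show that the action need not be linear \cite[\S~2.3]{Del}, but that example does contain a field. Baudisch's group \cite{Bau96} contains no field, and composing one of its commutator maps with the inverse of another gives an unbounded family of quasi-endomorphisms. These, however, are multivalued.

Theorem~B refutes the one-sided statement in Morley rank $1$, for a ring generated by a definable set of automorphisms which is sharply transitive on $V\setminus\{0\}$. The method is Hrushovski's amalgamation \cite{Hru}, with a predimension modelled on Baudisch's. Our `clusters' are a simple variant of the difference sequences of \cite{BMZ,Bau09}.

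One case is not settled here: that of a ring generated by a definable \emph{group} of automorphisms in prime exponent. For connected algebraic groups acting in finite Morley rank, linearity is a theorem of Borovik \cite{Bor}.

\section{The Theorems}\label{S:theorems}

\S~\ref{s:def} fixes the terminology. \S\S~\ref{s:explain} and~\ref{s:opt} compare Theorem~A with its predecessors and test its hypotheses. \S~\ref{s:cor} gives two corollaries, and \S~\ref{s:tools} lists the results we quote.

\subsection{Definitions}\label{s:def}

We work in a monster model, and `definable' means interpretable with parameters. Rings are associative and unital; the algebras of \S~\ref{S:B} are not assumed to be either.

\begin{itemize}
\item \emph{Finite-dimensional} \cite{Wag20,Inv}: non-empty definable sets have a dimension in $\mathbb N$, invariant under automorphisms and vanishing exactly on finite sets, with $\dim(X\cup Y)=\max(\dim X,\dim Y)$. If all fibres of a definable surjection $X\to Y$ have dimension $\ge d$, then $\dim X\ge\dim Y+d$; likewise with $\le$. (Only the first inequality is displayed in \cite{Del}. We use both.)
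\item A \emph{graph} from $V$ to $W$ is a definable subgroup of $V\times W$ whose first projection has finite kernel and image of finite index. Its two projections are its \emph{domain} and \emph{image}. Graphs are added pointwise and composed as relations.
\item A \emph{morphism} is a commensurability class of graphs. The resulting category is the quotient of definable abelian groups by finite ones, so it is abelian. Its subobjects are commensurability classes of definable subgroups, and its isomorphisms are called \emph{isogenies}. We write $Q(V)$ for the endomorphism ring of $V$ in this category, and $C(\cdot)$ for centralisers in $Q(V)$.
\item A \emph{family} is the set of morphisms represented by a uniformly definable collection of graphs. A subset of $Q(V)$ is \emph{discrete} if it meets every family in a finite set.
\item $V$ is \emph{irreducible} under $X\subseteq Q(V)$ if the only $X$-invariant subobjects of the form $f_1V+\dots+f_rV$, with $f_i\in Q(V)$, are $0$ and $V$.
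\item $X$ is \emph{linear} if some isogeny $V\simeq\bK^n$, with $\bK$ an infinite definable commutative field, carries $X$ into $M_n(\bK)$.
\end{itemize}

\subsection{Explaining the statement}\label{s:explain}

\paragraph{Irreducibility.} Our notion is implied by each of the earlier ones. This is immediate for that of \cite{Inv}, which tests all subobjects. If $V$ is virtually connected, so is every graph from $V$, and hence so is every $\sum f_iV$. Testing connected subgroups, as in \cite{Del,DW}, is then enough.

\paragraph{Non-discreteness.} In a language of cardinality $\kappa\ge\aleph_0$, the ring $Q(V)$ is a union of $\kappa$ families. So unbounded rings are non-discrete. Countable rings can be non-discrete too. For instance, if $V$ is a minimal group and infinitely many of the morphisms $x\mapsto nx$ lie in one family, Theorem~A applies with $S=T=\mathbb Z$.

\paragraph{The original lemma.} Under the hypotheses of \cite{Del}, part (b) makes $V$ a $\bK$-vector space, and $\bK\le S\cap T$. By claim (viii) below, the centralisers of $S$ and $T$ in $Q(V)$ are then the same as in $\DefEnd(V)$. So (a) applies. Irreducibility under $S$ makes $T$ a skew-field, and $S=\End_T(V)$.

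\subsection{Optimality}\label{s:opt}

\begin{itemize}
\item Quotients by finite subgroups, which suffice in \cite{DW,Inv}, do not suffice here. Let $V=\bK_+$ with $\bK$ algebraically closed of characteristic $p$. Let $\wp(x)=x^p-x$ and $S=T=\wp\bK\wp^{-1}$. Every graph of $\wp\lambda\wp^{-1}$ contains the connected group $\{(\wp(x),\wp(\lambda x))\}$, hence the point $(0,\wp(\lambda))$. As $\wp$ is onto, there is no finite $F$ such that $S$ acts on $V/F$ by endomorphisms.
\item Non-discreteness does not follow from the other hypotheses. Take for $S=T$ the ring generated by the Frobenius map, as in \cite[\S~2.3]{Del}.
\item No finite lower bound on $|T|$ guarantees even the existence of a field. With $V$ as in Theorem~B, let $S=\DefEnd(V)$ and let $T\ge k$ be its centre. All hypotheses of the theorem of \cite{Del} hold, except that $T$ is finite.
\end{itemize}

\subsection{Corollaries}\label{s:cor}

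The first corollary says what survives on one side. The second relaxes the commutativity of $R$ in \cite[Corollary~3]{Del}, a problem raised there. Both are proved in \S~\ref{s:corproofs}.

\begin{corollary}\label{c:one}
In a finite-dimensional theory, let $V$ be irreducible under a non-discrete ring $S\le Q(V)$. The following are equivalent: $S$ is linear; $C(S)$ is infinite; $S$ satisfies a polynomial identity. They hold unless $pV$ is finite for some prime $p$.
\end{corollary}

\begin{corollary}\label{c:two}
In a finite-dimensional theory, let $R\le Q(V)$ be a non-discrete ring with $C(R)$ infinite. Suppose that $G\le Q(V)^\times$ normalises $R$ and that $V$ is irreducible under $R\cup G$. Then $V$ is isogenous to a sum $V_1\oplus\dots\oplus V_r$ of finite-dimensional vector spaces over a definable field, where $R$ acts linearly on each $V_i$ and $G$ permutes the $V_i$ transitively by semilinear maps.
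\end{corollary}

\subsection{Quoted results}\label{s:tools}

\begin{itemize}
\item \emph{Schlichting} (see \cite[Theorem~4.2.4]{Wag00}). If the images of a subgroup $H$ under a group of automorphisms are uniformly commensurable, then $H$ is commensurable with an invariant subgroup. The latter is a finite extension of a finite intersection of these images.
\item \emph{B.~H.~Neumann.} No group is a finite union of cosets of subgroups of infinite index.
\item \emph{Kaplansky and Posner} (see \cite{Row}). A prime ring with a polynomial identity embeds in a finite-dimensional algebra over the fraction field of its centre. So if the ring is infinite, its centre is infinite.
\item The endomorphism ring of an object of finite length in an abelian category is semiprimary. If it is prime, it is therefore simple artinian.
\item \emph{Pillay} \cite{Pil}. A stable theory interpreting an infinite field is $2$-ample. That is, after naming a suitable model there are $a_0,a_1,a_2$ such that $a_0$ and $a_2$ are dependent, but independent over $a_1$, and
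\[\acl^{eq}(a_0)\cap\acl^{eq}(a_1)=\acl^{eq}(\emptyset),\qquad \acl^{eq}(a_0a_1)\cap\acl^{eq}(a_0a_2)=\acl^{eq}(a_0).\]
\end{itemize}

\section{The Proofs: linearisation}\label{S:A}

The theory is finite-dimensional throughout this section. Claims are numbered consecutively and grouped into propositions.

\subsection{Families and matrices}

\begin{proposition}\leavevmode
\begin{itemize}
\item[(i)] For uniformly definable subgroups $H\le H'$ of a definable abelian group, the finite values of $[H':H]$ are bounded.
\item[(ii)] Every family is naturally a definable set. Sums, products and inverses of its members again form families. These operations, and invertibility, are definable on families.
\end{itemize}
\end{proposition}

\begin{proof}
(i) A subgroup of infinite index has smaller dimension, so every object has finite length. We may assume the ambient group infinite. Give it a series $0=V_0<\dots<V_r$ whose factors are infinite and have no infinite definable subgroup of infinite index. Let $H_i$ be the image of $H\cap V_i$ in $V_i/V_{i-1}$, and define $H_i'$ likewise. By compactness there is $c$ such that each of these groups has order or index at most $c$. So if $[H':H]=\prod[H_i':H_i]$ is finite, it is at most $c^r$.

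(ii) By (i), commensurability is a definable equivalence relation on the parameters of the graphs; take the quotient. The operations are uniformly definable on graphs. A morphism is invertible exactly when the transpose of its graph is a graph, which is definable by (i).
\end{proof}

\begin{proposition}
Let $V$ be infinite and irreducible under some subset of $Q(V)$.
\begin{itemize}
\item[(iii)] $Q(V)\simeq\End_D(E)$ for a finite-dimensional vector space $E$ over a skew-field $D$. A subset of $Q(V)$ acts irreducibly on $V$ if and only if it does on $E$. Subrings acting irreducibly are prime.
\item[(iv)] Suppose $S,T\le Q(V)$ commute and $S\cup T$ acts irreducibly. Then $C(T)\simeq M_m(\Delta)$ for a skew-field $\Delta$, and $T$ together with the matrix units acts irreducibly. Moreover $V\simeq U^m$ with $T$ acting diagonally, and $\Delta$ is the centraliser of $T$ in $Q(U)$.
\end{itemize}
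\end{proposition}

\begin{proof}
(iii) Let $R$ be a subring acting irreducibly and $I$ a non-zero ideal of $R$. Then $IV=\sum_{f\in I}fV$ is a finite sum and is $R$-invariant, so $IV=V$. Hence $R$ is prime. This applies to $Q(V)$, which is thus simple artinian. Its right ideals are generated by idempotents, so the subobjects $\sum f_iV$ are exactly the $eV$ with $e$ idempotent. Both $eV$ and $eE$ are $f$-invariant if and only if $efe=fe$.

(iv) Let $E_0$ be a minimal non-zero $T$-invariant subspace. Its $S$-translates are zero or isomorphic to it, and they span $E$. So $E\simeq E_0^m$ as a $T$-module, which gives the first assertion. Take $U=eV$ for a diagonal matrix unit $e$.
\end{proof}

\subsection{Definability}

\begin{notation}
Let $T'\subseteq Q(U)$ be finite and contain $1$. Choose a graph $\Theta_t$ for each $t\in T'$, with $\Theta_1$ the diagonal, and put
\[\tilde U=\{\bar v=(v_t)_{t\in T'}:(v_1,v_t)\in\Theta_t\text{ for all }t\}.\]
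The map $\bar v\mapsto v_1$ is an isogeny $\tilde U\simeq U$, under which $\bar v\mapsto v_t$ represents $t$. For a graph $\Gamma$ of some $s\in C(T')$, put
\[\tilde\Gamma=\{(\bar v,\bar w)\in\tilde U^2:(v_t,w_t)\in\Gamma\text{ for all }t\}.\]
\end{notation}

Then \emph{$\tilde\Gamma$ is a graph from $\tilde U$ to $\tilde U$ representing $s$}. Indeed, the condition for $t=1$ alone defines such a graph. On it, $v_t$ and $w_t$ represent $t$ and $ts=st$. So each further condition only cuts out a subgroup of finite index.

\begin{proposition}
Let $T\le Q(U)$ be countably infinite, and suppose that $\Delta=C(T)$ is a non-discrete skew-field. For a family $X$ and finite $T'\subseteq T$, let $X[T']$ be the definable set $X\cap C(T')$.
\begin{itemize}
\item[(v)] For each $X$ there is $T'$ with $\dim X[T']\le2\dim U$.
\item[(vi)] $\Delta$ is a family, hence a definable skew-field.
\item[(vii)] The centre of $\Delta$ is infinite.
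\end{itemize}
\end{proposition}

Claim (vi) adapts the argument of \cite[Proposition~3.6]{Wag20}. For statements like (vii), see \cite{HP}.

\begin{proof}
(v) Distinct elements of $X\cap\Delta$ have invertible difference. By compactness the same is true in some $X[T_0]$. Represent $X[T_0]$ by uniformly definable graphs $\Gamma_a$. Graphs of distinct elements have finite intersection, of order at most some $c$ by (i). Take $T'\supseteq T_0\cup\{1\}$ with $|T'|>c$, and form $\tilde U$.

Let $\Gamma_a$ represent $s\in X[T']$. For $t\ne t'$, the equation $v_t=v_{t'}$ defines a subgroup of infinite index in $\tilde U$. By Neumann's lemma, $\tilde\Gamma_a$ has a point $(\bar v,\bar w)$ with the $v_t$ pairwise distinct. This point determines $s$, since it lists more than $c$ points of $\Gamma_a$. So $X[T']$ is a definable image of a subset of $\tilde U^2$, and $\dim\tilde U^2=2\dim U$.

(vi) Let $d(X)=\min_{T'}\dim X[T']$. By (v) we can choose $X$ with $d(X)$ maximal, and $d(X)>0$ by non-discreteness. Let $a\in\Delta$. If $(x,y)\mapsto x+ay$ were injective on $(X\cap\Delta)^2$, it would be injective on $X[T']^2$ for all large enough $T'$. This would give $d(X+aX)\ge2d(X)$, which is impossible. Hence $a=(x-x')(y'-y)^{-1}$ for some $x,x',y,y'\in X$. Thus $\Delta$ lies in a single family $Z$.

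By compactness, for large enough $T'$ the non-zero elements of $Z[T']$ are invertible, and differences, products and inverses of its elements stay in $Z$. They still commute with $T'$, so $Z[T']$ is an infinite definable skew-field. A proper infinite definable skew subfield has smaller dimension. So the $Z[T']$ stabilise, and their final value is $\Delta$.

(vii) If $\Delta^\times$ had finite exponent, $\Delta$ would be commutative by Jacobson's theorem, hence finite. So by saturation some $a\in\Delta^\times$ has infinite order. The centre $L$ of $C_\Delta(a)$ is an infinite definable field, and $\Delta$ has finite linear dimension over $L$. The regular representation embeds $\Delta$ in a matrix ring over $L$. Now apply Kaplansky's theorem.
\end{proof}

\subsection{Straightening a field action}

We now have a definable field, but it acts only up to finite errors which vary with the scalar. The next proposition removes these errors. It does not use irreducibility.

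\begin{proposition}
Let $\bK\le Q(V)$ be an infinite commutative field which is a family.
\begin{itemize}
\item[(viii)] Every $\bK$-invariant subobject of $\bK^n$ is represented by a subspace. The centraliser of $\bK$ in $Q(\bK^n)$ is $M_n(\bK)$.
\item[(ix)] There is a $\bK$-equivariant isogeny $V\simeq\bK^n$ for some $n$.
\end{itemize}
\end{proposition}

\begin{proof}
(viii) If $H$ represents an invariant subobject, the $\lambda H$ with $\lambda\in\bK^\times$ are commensurable, and uniformly so by (i). Schlichting's theorem gives a commensurable $\bK^\times$-invariant subgroup, that is, a subspace. For the second assertion, apply this to graphs.

(ix) In characteristic $p$ the group $pV$ is finite, so we may pass to a subgroup of finite index and assume $pV=0$. Let $H\le V$ represent the sum of the images of all equivariant morphisms $\bK_+\to V$. By (viii), $\bK_+$ has no proper non-zero invariant subobject, so $H\simeq\bK^n$ equivariantly. Suppose $V/H$ is infinite. We shall find an equivariant $\varphi\colon\bK_+\to V$ whose image is infinite modulo $H$, a contradiction.

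Represent $\bK$ by uniformly definable graphs $\Gamma_a$. A \emph{word} is a graph built by addition, subtraction and composition from at most twelve occurrences of the $\Gamma_a$. By (i) there is $c$ such that:
\begin{itemize}
\item[($\alpha$)] a word representing $0$ has image of order at most $c$;
\item[($\beta$)] if $\Gamma_a,\Gamma_b$ represent distinct scalars, their images in $(V/H)^2$ share at most $c$ points.
\end{itemize}

\emph{Characteristic $0$.} Let $N$ be a positive multiple of $c!$ and of the indices of the domains of the $\Gamma_a$. Put $b(s,v)=Nw$, where $\Gamma_a$ represents $s$ and $(Nv,w)\in\Gamma_a$. By ($\alpha$), this is well defined and bi-additive, and $b(g,b(s,v))=N^2b(gs,v)$. The endomorphism $b(s,\cdot)$ represents $N^2s$. Choose $v$ with $b(1,v)\notin H$ and let $\varphi=b(\cdot,v)$. Since $N$ is invertible in $\bK$, the morphism $\varphi$ is equivariant. Its image modulo $H$ is divisible and non-zero, hence infinite.

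\emph{Characteristic $p$.} Choose a finite $T'\subseteq\bK$ with $1\in T'$ and $|T'|>c$, and form $\tilde V$. For $t\neq t'$ the morphism $t-t'$ is invertible. So the set $\Omega$ of elements of $\tilde V$ with two equal coordinates is finite. By ($\alpha$) and the pigeonhole principle:
\begin{equation}\tag{$*$}
\text{if all coordinates of $\bar u\in\tilde V$ lie in the image of one word representing $0$, then $\bar u\in\Omega$.}
\end{equation}

By (i), the domains of the $\tilde\Gamma_a$ have index at most some $c'$ in $\tilde V$. For $t\ne t'$, the subgroup defined by $v_t-v_{t'}\in H$ has infinite index. Use Neumann's lemma to choose $c'+1$ elements of $\tilde V$ which are pairwise incongruent modulo each of these subgroups. The domain of each $\tilde\Gamma_a$ contains a difference of two of them. Fix an invariant mean on the abelian group $\bK_+$. For one such difference $\bar v$, the definable set
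\[R_0=\{(s,\bar w):(\bar v,\bar w)\in\tilde\Gamma_a\text{ for some $\Gamma_a$ representing }s\}\subseteq\bK\times\tilde V\]
projects onto a set $X\subseteq\bK$ of positive mean. The coordinates of $\bar v$ are distinct modulo $H$.

We turn $R_0$ into a graph by Ruzsa's covering argument \cite{Ruz}. A maximal collection of disjoint translates of $X$ is finite, so $\bK=(X-X)+F$ with $F$ finite. Let $R=R_0-R_0$. By ($*$), the fibres of $R+R+R$ over $\bK$ are finite. Let $Z$ be its finite part lying over $F$. For $r\in R+R$ there is $r'\in R$ with $r-r'$ lying over $F$. Therefore $R+R\subseteq R+Z$. Since the exponent is $p$, the group $\gen Z$ is finite, and $G=R+\gen Z$ is a definable subgroup. It has finite fibres over $\bK$ and its projection has finite index. So it is the graph of a morphism $\varphi\colon\bK_+\to\tilde V\simeq V$.

To see that $\varphi$ is equivariant, let $\Gamma_b$ represent $g\in\bK^\times$. Consider the group of all $(s,\bar w,\bar w',\bar w'')$ with
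\[(s,\bar w)\in G,\qquad(\bar w,\bar w')\in\tilde\Gamma_b,\qquad(gs,\bar w'')\in G.\]
It is isogenous to $\bK_+$ via $s$, and $\bar w'-\bar w''$ represents $g\varphi-\varphi g$. Partition it into finitely many parts, on each of which $(s,\bar w)$ and $(gs,\bar w'')$ stay in fixed translates of $R$. For the difference of two elements of one part, both pairs lie in $R-R$. So there are four-term words $\Lambda,\Lambda'$ representing $s$ and $gs$, with $(v_t,w_t)\in\Lambda$ and $(v_t,w''_t)\in\Lambda'$ for all $t$. Each $w'_t-w''_t$ then lies in the image of the word $\Gamma_b\Lambda-\Lambda'$, which represents $0$. By ($*$), $\bar w'-\bar w''\in\Omega$. Hence $g\varphi-\varphi g$ has finite image, and is $0$.

Finally, suppose the image of $\varphi$ is finite modulo $H$. The same then holds for each $t\varphi$, so $\bar w$ takes finitely many values modulo $H^{T'}$ on $G$, and therefore on $R_0$. As $X$ is infinite, two distinct scalars give the same value. Their graphs share the $|T'|$ points $(v_t+H,w_t+H)$, against ($\beta$).
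\end{proof}

\subsection{End of the proof of Theorem A}

\begin{proposition}\leavevmode
\begin{itemize}
\item[(x)] In the setting of Theorem~A, suppose $S$ is non-discrete and $T$ is countable. Then the centre $\bK$ of $C(T)$ is an infinite field and a family, and $V\simeq\bK^n$ with $C(\bK)=M_n(\bK)$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $C(T)=M_m(\Delta)$ as in (iv). Matrix entries of members of a family lie in a family, so $\Delta$ is non-discrete. Apply (vi)--(ix).
\end{proof}

\begin{proof}[Proof of Theorem A]
The condition is necessary because $M_n(\bK)$ is a family. For sufficiency, say $S$ is non-discrete. We apply (x) twice.

By (iv), $C(S)$ is a matrix ring over a skew-field, and it is infinite. Let $T_0\le C(S)$ be a countably infinite subring containing the matrix units. Then $S\cup T_0$ acts irreducibly. By (x) there is an infinite field $\bK_1\le C(S)$, which is a family, with $S\le M_{n_1}(\bK_1)$. In particular $C(S)$ is non-discrete.

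Let $S_0\le S$ be a countably infinite subring with the same $\bK_1$-span as $S$. The ring generated by $C(S)$ and $S_0$ contains $S$ and $T$, so it acts irreducibly. Apply (x) to the pair $(C(S),S_0)$. The resulting field $\bK$ is the centre of $C(S_0)$. It commutes with $S_0$ and with $C(S)\le C(S_0)$, hence with $S$ and $T$. So $S,T\le M_n(\bK)$.

(a) Here $\bK\le S\cap T$, so $S$ and $T$ are subalgebras of $M_n(\bK)$, and are definable. They are simple by (iv). Their common centre $S\cap T$ is a finite extension of $\bK$, and we take it as the new $\bK$. The classical double centraliser theorem gives the tensor decomposition.

(b) As $V$ is connected, $\DefEnd(V)$ embeds in $Q(V)$. The ring $R$ generated by $S$ and $T$ is prime by (iii) and embeds in $M_n(\bK)$. So its centre $Z$ is infinite. A non-zero $z\in Z$ is onto, with finite kernel.

Represent $M_n(\bK)$ on $V$ by uniformly definable graphs $\Gamma_a$. The graph of an endomorphism is connected, so it lies in every $\Gamma_a$ representing it. By (i), the numbers $|\ker z^j|=|\ker z|^j$ are bounded, so $z$ is bijective. Thus the infinite field $L=\operatorname{Frac}Z$ acts by definable endomorphisms on both $V$ and $\bK^n$.

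Let $\Gamma\le V\times\bK^n$ be a graph of the isogeny. For $\lambda\in L^\times$ represented by $\Gamma_a$, the image of $\Gamma$ under the diagonal action of $\lambda$ lies in $\lambda\circ\Gamma\circ\Gamma_a^{-1}$. The latter groups are uniformly definable graphs of the same isogeny. So these images of $\Gamma$ are uniformly commensurable by (i). By Schlichting's theorem we may assume that $\Gamma$ is an $L$-subspace. The kernels and cokernels of its projections are finite $L$-spaces, hence trivial, and $\Gamma$ is an isomorphism. It intertwines the actions of $R$ up to homomorphisms with finite image, and these vanish by connectedness.
\end{proof}

\subsection{Proofs of Corollaries}\label{s:corproofs}

\begin{proof}[Proof of Corollary~\ref{c:one}]
A linear ring satisfies a polynomial identity. If $S$ satisfies one, then its centre is infinite, since $S$ is infinite and prime. If $C(S)$ is infinite, Theorem~A applies. Finally $Q(V)$ is simple, so either some $pV$ is finite or $\mathbb Z\le C(S)$.
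\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:two}]
The rings $T=C(R)$ and $S=C(T)\ge R$ are mutual centralisers normalised by $G$. Let $E$ be as in (iii). Its socle under $S\cup T$ is invariant under $R\cup G$, so $E$ is semisimple under $S\cup T$. Its endomorphism ring $S\cap T$ is commutative, and is therefore a product of fields $\bK_1\times\dots\times\bK_r$. The corresponding idempotents $e_i$ have irreducible images, and $G$ permutes them transitively.

On $V_i=e_iV$, the rings $e_iS$ and $e_iT$ are mutual centralisers. By transitivity, each $e_iS$ is non-discrete and each $e_iT$ is infinite. Theorem~A(a) makes $V_i$ isogenous to a vector space over $\bK_i$. An element of $G$ taking $e_i$ to $e_j$ induces a definable isomorphism $\bK_i\simeq\bK_j$, and is semilinear with respect to it by (viii).
\end{proof}

\section{The Proofs: a division algebra without a field}\label{S:B}

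Fix $k=\bF_q$. Spaces are over $k$, and $\ldim$ is linear dimension. A tuple is \emph{free} over a subspace if it is linearly independent modulo that subspace.

\subsection{Presentations, systems, clusters}

Put $F(A)=A\oplus(A\otimes A)$, so that $F(A)\cap F(B)=F(A\cap B)$. A \emph{presentation} is a space $M$ with a subspace $N(M)\le F(M)$ of \emph{relations}. A subspace $A$ inherits $N(A)=N(M)\cap F(A)$. An algebra is a presentation, with $N(M)$ the kernel of the evaluation map $F(M)\to M$. For $B$ finite-dimensional over $A$, let
\[\delta(B/A)=\ldim\bigl((A+B)/A\bigr)-\ldim\bigl(N(A+B)/N(A)\bigr).\]
This is additive in towers, and $\delta(B/A)\le\delta(B/A\cap B)$. Call $A$ \emph{strong} in $M$, written $A\str M$, if $\delta(B/A)\ge0$ for all such $B\le M$. As usual, these two properties imply that $\str$ is transitive and that strong subspaces are closed under finite intersections and directed unions. If $0\str M$, every finite subspace lies in a least finite strong one.

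The \emph{free amalgam} $D=A\oplus_CB$ has $N(D)=N(A)+N(B)$. For $C\le A'\le A$ one has $N(A'+B)=N(A')+N(B)$. So $C\str A$ implies $B\str D$, and symmetrically. Relations of $D$ have \emph{no cross terms}: they vanish in $(D/A)\otimes(D/B)$ and in $(D/B)\otimes(D/A)$.

\begin{definition*}
Let $X$ have basis $x=(x_1,\dots,x_n)$, with $n\geq1$. A \emph{system} of order $n$ over $C$ is an $n$-dimensional subspace $\Phi\le F(C\oplus X)$ such that $\Phi\cap F(C)=0$ and
\[\ldim\bigl(\Phi\cap F(C\oplus X')\bigr)<\ldim X'\qquad\text{whenever }0<X'<X.\]
Its elements have the form
\[f(x)=\sum_{i,j}\alpha_{ij}\,x_i\otimes x_j+\sum_i(c_i\otimes x_i+x_i\otimes c_i'+\lambda_ix_i)+t,\]
with $\alpha_{ij},\lambda_i\in k$, \emph{coefficients} $c_i,c_i'\in C$ and \emph{constant term} $t\in F(C)$. A \emph{solution} in $M\ge C$ is a tuple $y\in M^n$ with $f(y)\in N(M)$ for all $f\in\Phi$. We write $C[\Phi]$ for $C\oplus X$ with relations $N(C)+\Phi$.
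\end{definition*}

Being a system is unaffected by enlarging $C$, by changing the constant terms of a basis, and by substitutions $x\mapsto\gamma x+b$ with $\gamma\in\mathrm{GL}_n(k)$ and $b\in C^n$.

We have $\delta(C[\Phi]/C)=0$, while $\delta(\cdot/C)>0$ on all strictly intermediate spaces. Conversely, a minimal strong extension of finite codimension with $\delta=0$ has the form $C[\Phi]$. A minimal one with $\delta>0$ has $\delta\geq1$ on all intermediate spaces other than $C$. It is therefore \emph{generic}: it adds one vector and no relation.

\begin{definition*}
Let $\Phi$ be a system of order $n$ over $M$, and $y$ a solution in $M$. The \emph{centred} system $\Phi_y=\{f(y+x)-f(y):f\in\Phi\}$ has no constant terms. Let $P(y)$ be the span of its coefficients. Then $\ldim P(y)\le2n^2$, and $P(y')\le P(y)+\gen{y'-y}$ for any other solution $y'$.

A \emph{cluster} is a set $Y$ of solutions such that $y'-y$ is free over $P(y)$ for all distinct $y,y'\in Y$. It is \emph{large} if $|Y|>q^{6n^4}$.

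Let $\cC$ be the class of presentations $M$ such that:
\begin{itemize}
\item[(C1)] $0\str M$;
\item[(C2)] $N(M)$ contains no non-zero vector of $M$ and no non-zero pure tensor $a\otimes b$;
\item[(C3)] no system over $M$ has a large cluster in $M$.
\end{itemize}
\end{definition*}

If $Y$ is a cluster and $y\in Y$, then $Y-y$ is a cluster for $\Phi_y$ in any subspace containing its coordinates and $P(y)$. The class $\cC$ is closed under subspaces and directed unions.

\begin{proposition}\leavevmode
\begin{itemize}
\item[(xi)] Let $z$ be a solution of a system over $P$ which is free over $P$, and let $E\ge P$. Then $\delta(z/E)\le0$. The inequality is strict unless $z$ lies in $E$ or is free over $E$. In particular, one of these two holds if $E$ is strong.
\item[(xii)] Let $B\str D$, let $Y$ be a cluster of order $m$ in $D$, and let $y\in Y$. If more than $q^{2m^2}$ points of $Y$ are congruent to $y$ modulo $B$, then $P(y)\le B$.
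\item[(xiii)] Let $B\in\cC$, let $\Phi$ be a system of order $n$ over $B$, and let $Y$ be a large cluster of some system of order $m$ in $B[\Phi]$. Suppose $P(y)\le B$ for some $y\in Y$; this is automatic if $m\ge n$. Then $m=n$, and $\Phi$ itself has a large cluster in $B[\Phi]$ containing $x$ and a point of $B^n$.
\end{itemize}
\end{proposition}

\begin{proof}
(xi) Call the system $\Phi$, identify $\gen z$ with $X$, and write $(P\oplus X)\cap E=P\oplus X'$. Then
\[\delta(z/E)\le\delta(z/P\oplus X')\le\ldim\bigl(\Phi\cap F(P\oplus X')\bigr)-\ldim X'.\]

(xii) Suppose some $f$ in the system centred at $y$ has a coefficient outside $B$, say one of the $c_i$; the other case is symmetric. For $z\in(Y-y)\cap B^m$, the relation $f(z)\in N(B+P(y))$ has image $\sum(c_i+B)\otimes z_i$ in $(D/B)\otimes D$. These images are distinct, because the difference of two such $z$ is a linearly independent tuple. Since $F(B)$ has image $0$, we get $\ldim(N(B+P(y))/N(B))>2m^2$. This contradicts $B\str D$.

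(xiii) There are at most $q^{nm}$ classes modulo $B$ in $Y$. So if $m\ge n$, claim (xii) provides $y$.

Let $\Psi$ be the system of $Y$, centred at $y$. It is a system over $B$. As $B\in\cC$, some $z\in Y-y$ is not in $B^m$. By (xi), $z$ is free over $B$ and $\delta(z/B)=0$. Hence $B+\gen z=B[\Phi]$, so $m=n$ and $z=\gamma x+b$ with $\gamma\in\mathrm{GL}_n(k)$ and $b\in B^n$.

The system $\Psi(\gamma x+b)$ lies in $N(B)+\Phi$ and has dimension $n$ modulo $F(B)$. So it has a basis differing from a basis of $\Phi$ by constants in $N(B)$. The two systems then have the same solutions and the same centred systems. Thus $\gamma^{-1}(Y-y-b)$ is a large cluster for $\Phi$, and it contains $x$ and $-\gamma^{-1}b$.
\end{proof}

\subsection{Amalgamation}

\begin{proposition}\leavevmode
\begin{itemize}
\item[(xiv)] Let $C\str B\in\cC$, and let $A\in\cC$ be a finite, minimal strong extension of $C$. Either $D=A\oplus_CB$ is in $\cC$, or $A$ embeds strongly in $B$ over $C$.
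\end{itemize}
\end{proposition}

\begin{proof}
Assume there is no such embedding. Let $u\in A^m$ and $w\in B^m$ each be free over $C$. Then:
\begin{itemize}
\item[(1)] No system over $C$ has both $u$ and $w$ as solutions.
\item[(2)] No system over $C$ without quadratic and constant terms has $u-w$ as a solution.
\end{itemize}
For (1), suppose $\Psi$ is such a system. As $C$ is strong, $C+\gen u$ and $C+\gen w$ are both strong copies of $C[\Psi]$. The first is $A$ by minimality, so $A$ embeds.

For (2), write $f(u)-f(w)=r_A-r_B$ with $r_A\in N(A)$ and $r_B\in N(B)$. Then $t=r_A-f(u)=r_B-f(w)$ lies in $F(A)\cap F(B)=F(C)$. As $f$ runs through a basis, the $f+t$ span a system contradicting (1).

We now check that $D\in\cC$. Condition (C1) follows from $0\str B\str D$.

Suppose a relation violates (C2). It lies in neither $F(A)$ nor $F(B)$. If it is a pure tensor, the absence of cross terms puts one factor in $C$. So it is $f(v)$, where $f$ is one of $x$, $c\otimes x$, $x\otimes c$ with $0\neq c\in C$, and $v\notin A\cup B$. This contradicts (2).

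For (C3), suppose $Y$ is a large cluster of order $m$ in $D$.

\emph{Step 1. If $y,y'\in Y$ and $z=y'-y$ is free over $B+P(y)$, then $P(y')\le A$. The same holds with $A$ and $B$ exchanged.}
Take $f$ in the system centred at $y$. The image of $f(z)$ in $(D/(B+P(y)))\otimes(D/A)$ vanishes, and it equals the image of
\[\sum_iz_i\otimes\Bigl(c_i'+\sum_j\alpha_{ij}z_j\Bigr).\]
So every $c_i'+\sum_j\alpha_{ij}z_j$ is in $A$. Similarly every $c_j+\sum_i\alpha_{ij}z_i$ is in $A$. These are the coefficients of the system centred at $y'$.

\emph{Step 2. Some $y\in Y$ has $P(y)\le B$.}
Fix $y_0\in Y$ and let $E_0=B+P(y_0)$. Suppose first that some $y'-y_0$ is free over $E_0$. Then $P(y')\le A$. As $A\in\cC$, some $y-y'$ is not in $A^m$. It is free over $A$ by (xi), so $P(y)\le B$ by Step~1.

Otherwise, enlarge $E_0$ by successively adjoining tuples $y-y_0$ which it does not yet contain. By (xi), each step lowers $\delta(\cdot/B)$, which starts at most $2m^2$ and stays non-negative. So all of $Y-y_0$ lies in a space of dimension at most $2m^2+2m^3\le4m^3$ over $B$. Thus $Y$ has at most $q^{4m^4}$ classes modulo $B$, and (xii) applies to one of them.

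\emph{Step 3. Contradiction.}
Take $y$ from Step~2. As $B\in\cC$, some point of $Y-y$ is not in $B^m$, and it has $\delta\le0$ over $B$ by (xi). So $A$ is not generic over $C$. Hence $A=C[\Phi]$ and $D=B[\Phi]$ for a system $\Phi$ over $C$, say of order $n$. By (xiii) we may assume that $Y$ is a cluster for $\Phi$ containing $x$ and some $b\in B^n$.

Since $P(x)\le A$, claim (xi) shows that each point of $Y$ lies in $A^n$ or is free over $A$. By (1) with $u=x$, it follows that $Y\cap B^n\subseteq C^n$. In particular $b\in C^n$, and $\Phi_b$ is a system over $C$. As $A\in\cC$, some $y'\in Y$ is free over $A$. It is not in $B^n$, so by (xi) applied to $\Phi_b$ it is also free over $B$.

Thus $y'-b=u-w$, with $u\in A^n$ and $w\in B^n$ both free over $C$. For $f\in\Phi_b$, the image of $f(u-w)$ in $(D/B)\otimes(D/A)$ is that of $-\sum\alpha_{ij}u_i\otimes w_j$. So all $\alpha_{ij}$ vanish, and we contradict (2).
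\end{proof}

\subsection{Strong minimality}

Call $M\in\cC$ \emph{rich} if, for every finite $C\str M$, each finite strong extension of $C$ in $\cC$ embeds strongly in $M$ over $C$. Every such extension is a tower of minimal ones. So (xiv) and the usual chain construction give a countable rich $M$.

\begin{proposition}\leavevmode
\begin{itemize}
\item[(xv)] $M[\Phi]\notin\cC$ for every system $\Phi$ over $M$. Moreover $M$ is an infinite algebra, and left and right multiplications by non-zero elements are bijective.
\item[(xvi)] The monster model $\bM$ of the theory of the algebra $M$ is rich and strongly minimal.
\item[(xvii)] Algebraically closed subsets of $\bM$ are strong. For small $C\str\bM$ and $G\ge C$ finite-dimensional over $C$, we have $\RM(G/C)\le\delta(G/C)$, with equality if and only if $G\str\bM$.
\item[(xviii)] Small algebraically closed sets $A,B$ are independent over $A\cap B$ if and only if $A+B\str\bM$ and $N(A+B)=N(A)+N(B)$.
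\end{itemize}
\end{proposition}

\begin{proof}
We use the following twice.
\begin{itemize}
\item[($\dagger$)] In a member of $\cC$, a system over $C$ has no infinite sequence of solutions which are jointly free over $C$. Indeed, they would form a cluster.
\end{itemize}

(xv) Suppose $M[\Phi]\in\cC$. For every large enough finite $C\str M$ we have $C[\Phi]\in\cC$, so $\Phi$ has a solution in $M$ which is free over $C$. Enlarging $C$ and repeating contradicts ($\dagger$).

Now let $\Phi$ be spanned by $f(x)+t$, where $t\in F(M)$ and $f$ is one of $x$, $c\otimes x$, $x\otimes c$ with $0\ne c\in M$. Then $M[\Phi]$ violates (C2) or (C3). In the second case, $\Phi$ has two distinct solutions by (xiii), and their difference violates (C2). So (C2) fails in either case.

Up to a scalar, the offending relation is congruent to $f(x)+t$ modulo $N(M)$. Being a vector or a pure tensor, it equals $f(x+e)$ for some $e\in M$. Hence $-e$ solves $\Phi$, and it is the only solution in $M$ by (C2). For $f=x$, this says that $M$ is an algebra. The other choices of $f$ give bijectivity. Finally, $M$ is infinite because all finite spaces without relations embed in it.

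(xvi) For algebras, (C1)--(C3) are expressed by first-order schemes, so $\bM\in\cC$. Consider a system $\Phi$ of order $n$ over an algebra $M'\in\cC$. We may evaluate its constant terms in $M'$ without changing $M'[\Phi]$, so $\Phi$ is given by a tuple of bounded length. By (xiii), $M'[\Phi]\notin\cC$ if and only if $M'[\Phi]$ violates (C2) or has a large cluster of order at most $n$.

This is a first-order condition on the tuple. Indeed, it concerns boundedly many elements of $M'\times k^n$. Whether an expression in them lies in $N(M')+\Phi$ is decided by comparing its non-constant part with those of the finitely many $f\in\Phi$, and evaluating the remainder in $M'$. Therefore $\bM[\Phi]\notin\cC$ for all systems $\Phi$ over $\bM$.

Let $C\str\bM$ be finite. By the above and (xiv), every $C[\Phi]\in\cC$ embeds strongly in $\bM$ over $C$.

Next, a system over $C$ has only finitely many solutions free over $C$. Otherwise, by (xi), there would be one free over any given finite strong $E\ge C$, against ($\dagger$). It follows that every finite $G\ge C$ with $\delta(G/C)=0$, being a tower of such extensions, lies in $\acl(C)$. So if $a\notin\acl(C)$, then $\delta(G/C)\ge1$ for all finite $G\ge C+\gen a$. In other words, $C+\gen a$ is a generic extension and is strong in $\bM$. Such an $a$ exists by saturation. Hence $\bM$ is rich.

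By back-and-forth, isomorphisms between finite strong subspaces of $\bM$ are elementary. So there is exactly one non-algebraic $1$-type over each finite strong $C$, and $\bM$ is strongly minimal.

(xvii) The least strong space containing a finite set is finite and invariant over that set, hence algebraic over it. This gives the first assertion.

If $G$ is strong, split it into minimal strong extensions starting from $C$. Working over finite strong subspaces, the proof of (xvi) shows that the steps with $\delta=0$ are algebraic and that the generic steps are not. So $\RM(G/C)=\delta(G/C)$. In general, choose $G'\ge G$ with $\delta(G'/C)$ minimal. It is strong, so
\[\RM(G/C)\le\RM(G'/C)=\delta(G'/C)\le\delta(G/C).\]
If equality holds, then $G$ attains the minimum too, and is strong.

(xviii) Let $C=A\cap B$. The strong $G$ with $C\le G\le A$ and $G/C$ finite-dimensional exhaust $A$. For each of them,
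\[\RM(G/B)\le\delta(G/B)\le\delta(G/C)=\RM(G/C).\]
The first inequality is an equality exactly when $G+B$ is strong. The second is an equality exactly when $N(G+B)=N(G)+N(B)$. One direction follows by taking the union. For the other, note that $G+B\str A+B$ in a free amalgam.
\end{proof}

\subsection{No field}

\begin{proposition}\leavevmode
\begin{itemize}
\item[(xix)] $\bM$ is not $2$-ample.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose $a_0,a_1,a_2$ are as in \S~\ref{s:tools}, over a named model $M_0$. A strongly minimal theory with a named model weakly eliminates imaginaries, and its algebraically closed sets are models. So we may take the $a_i$ to be real tuples. Put
\[A_0=\acl(a_0),\quad A=\acl(a_0a_1),\quad B=\acl(a_1a_2),\quad E=\acl(a_0a_2),\quad B_0=E\cap B.\]
Then $A\cap B=\acl(a_1)$, $E\cap A=A_0$ and $A_0\cap B_0=M_0$. Also $a_2$ lies in $B_0$. By (xviii), $D=A+B$ is a free amalgam and is strong. So $E\cap D$ is strong. We show that $A_0$ and $B_0$ are independent over $M_0$, which is a contradiction.

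Let $z$ be an $m$-tuple from $E\cap D$ which is free over $A_0+B_0$, with $m\ge0$. Let $G=A_0+B_0+\gen z$. Since $G\le E$, we have $G\cap A=A_0$ and $G\cap B=B_0$. So relations of $G$ vanish in $(G/A_0)\otimes(G/B_0)$ and in $(G/B_0)\otimes(G/A_0)$. Each therefore has the form
\[r+r'+L(z),\qquad r\in F(A_0),\quad r'\in F(B_0),\]
where $L(x)=\sum(c_i\otimes x_i+x_i\otimes c_i'+\lambda_ix_i)$ has coefficients in $M_0$. If $L=0$, the values of $r$ and $r'$ are opposite, so they lie in $M_0$. This shows that $N(A_0+B_0)=N(A_0)+N(B_0)$.

Now take $\ell$ relations of $G$ which are linearly independent modulo $N(A_0+B_0)$. Their parts $L_1,\dots,L_\ell$ are linearly independent. Evaluating them gives an $M_0$-definable homomorphism $\Lambda\colon\bM^m\to\bM^\ell$, with $\Lambda(z)=\alpha+\beta$ for some $\alpha\in A_0^\ell$ and $\beta\in B_0^\ell$.

The coset $\alpha+\im\Lambda=-\beta+\im\Lambda$ is definable over $A_0$ and over $B_0$. By weak elimination of imaginaries it is definable over $M_0$, so it contains some $e\in M_0^\ell$. As $A_0$ and $B_0$ are models, $\alpha-e=\Lambda(u)$ and $\beta+e=\Lambda(w)$ for some $u\in A_0^m$ and $w\in B_0^m$. Then $z'=z-u-w$ is free over $M_0$, and the $L_j(z')$ are $\ell$ relations which are linearly independent modulo $F(M_0)$. Since $M_0$ is strong, $\ell\le m$.

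Hence $A_0+B_0\str E\cap D\str\bM$, and (xviii) gives the independence.
\end{proof}

By Pillay's theorem, $\bM$ interprets no infinite field. With (xv) and (xvi), this proves Theorem~B.\qed

\begin{thebibliography}{BMZ06}\small
\bibitem[Bau96]{Bau96} A.~Baudisch. A new uncountably categorical group. \emph{Trans. Amer. Math. Soc.} 348 (1996), 3889--3940.
\bibitem[Bau09]{Bau09} A.~Baudisch. The additive collapse. \emph{J. Math. Log.} 9 (2009).
\bibitem[BMZ06]{BMZ} A.~Baudisch, A.~Martin-Pizarro and M.~Ziegler. Fusion over a vector space. \emph{J. Math. Log.} 6 (2006).
\bibitem[Bor24]{Bor} A.~Borovik. Finite group actions on abelian groups of finite Morley rank. \emph{Model Theory} 3 (2024). arXiv:2008.00604.
\bibitem[Del24]{Del} A.~Deloro. Zilber's skew-field lemma. \emph{Model Theory} 3 (2024). Numbering follows the 2023 arXiv version.
\bibitem[DW24]{DW} A.~Deloro and F.~O.~Wagner. Endogenies and linearisation. arXiv:2412.13316.
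\bibitem[HP18]{HP} N.~Hempel and D.~Palac\'in. Division rings with ranks. \emph{Proc. Amer. Math. Soc.} 146 (2018), 803--817.
\bibitem[Hru93]{Hru} E.~Hrushovski. A new strongly minimal set. \emph{Ann. Pure Appl. Logic} 62 (1993), 147--166.
\bibitem[Inv25]{Inv} M.~Invitti. Endogenies and linearization in the non-virtually connected case. arXiv:2511.07058.
\bibitem[Pil00]{Pil} A.~Pillay. A note on CM-triviality and the geometry of forking. \emph{J. Symb. Log.} 65 (2000), 474--480.
\bibitem[Row80]{Row} L.~H.~Rowen. \emph{Polynomial Identities in Ring Theory}. Academic Press, 1980.
\bibitem[Ruz99]{Ruz} I.~Z.~Ruzsa. An analog of Freiman's theorem in groups. \emph{Ast\'erisque} 258 (1999), 323--326.
\bibitem[Wag00]{Wag00} F.~O.~Wagner. \emph{Simple Theories}. Kluwer, 2000.
\bibitem[Wag20]{Wag20} F.~O.~Wagner. Dimensional groups and fields. \emph{J. Symb. Log.} 85 (2020).
\bibitem[Zil84]{Zil} B.~Zilber. Some model theory of simple algebraic groups over algebraically closed fields. \emph{Colloq. Math.} 48 (1984).
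\end{thebibliography}

\end{document}
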